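# Toric quiver moduli without tilting bundles of bounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** King's conjecture on full strong exceptional collections of line bundles is shown to fail for toric quiver moduli, even for a quiver with four vertices and its canonical stability. It remains false if vector bundles of any fixed rank are admitted. We also construct toric Fano manifolds on which exceptional collections of bundles of bounded rank span an arbitrarily small proportion of the Grothendieck group.

## 1 Introduction

A conjecture of Schofield, recorded in [Hi], predicts that the universal bundle on a fine moduli space of representations of an acyclic quiver is a direct summand of a tilting bundle. The vanishing of its higher self-extensions is studied in [AH], [BBFPR] and [BP]. For the dimension vector $(1,\dots,1)$, the moduli space is toric and the universal bundle is a sum of line bundles. Here the conjecture meets that of King [K2], according to which every smooth complete toric variety should have a tilting bundle which is a sum of line bundles.

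King's conjecture holds in Picard rank at most two [CM], for toric quiver flag varieties [Cr], and for toric Fano fourfolds [PN]. Hille and Perling disproved it for a surface [HP]. Efimov [Ef] then constructed, for every $c>3/4$, toric Fano manifolds of Picard rank three on which all exceptional collections of line bundles have length less than $c\operatorname{rk}K_0$. He also showed that $3/4$ is optimal in that class. To our knowledge, two questions have remained open. Does King's conjecture hold for toric quiver moduli? And do line bundles, or at least bundles of bounded rank, always account for a fixed proportion of $K_0$?

We answer both questions in the negative. The rank of $K_0$ is computed by counting torus fixed points, which are trees in a quiver. Cohomology classes are produced from integer flows on the same quiver. We do not decide Schofield's conjecture itself, which allows summands of arbitrary rank. Our results show that these ranks cannot be bounded, even for four vertices.

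Section 2 collects the required facts on toric quotients. Section 3 reduces statements on bundles of small rank to line bundles, following Klyachko [Kl].

In Section 4, we treat a quiver with four vertices and its canonical stability, the setting of [AH]. Asymptotically, strong exceptional collections of line bundles on the resulting Fano manifolds reach at most three quarters of the required length (Theorem 4.2). Hence tilting bundles need summands of unbounded rank (Corollary 4.3). The idea of slicing a collection and confining each slice to a hexagon is due to Efimov.

In Section 5, we allow other stabilities. We obtain quiver moduli of Picard rank three, in every dimension from nine on, with no full exceptional collection of line bundles, strong or not. The proportion of $K_0$ that can be reached is arbitrarily small (Theorem 5.2).

In Sections 6 and 7, we show that the proportion can be arbitrarily small for toric Fano manifolds as well (Theorem 7.4). For this we leave the class of quiver moduli, by compactifying and twisting framed moduli in the sense of [ER]. The unbalanced cycle used there is modelled on the example of Špenko and Van den Bergh [SV] of a toric singularity without a toric noncommutative crepant resolution.

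## 2 Recollections on toric quotients, cohomology and quiver moduli

We work over $\mathbb C$. Let $\mathcal A$ be a finite set, $\Lambda$ a lattice and $\operatorname{wt}:\mathbb Z^{\mathcal A}\to\Lambda$ a homomorphism. The torus $T$ with character lattice $\Lambda$ acts on $\mathbb C^{\mathcal A}$. The support of a point is the set of its non-zero coordinates. For $\theta\in\Lambda$, the semistable locus $U$ consists of the points for which $\theta$ lies in the cone spanned by the weights of the support. Assume that:

1. no non-constant monomial has weight $0$;
2. for every point of $U$, the weights of its support generate $\Lambda$;
3. the complement of $U$ has codimension at least two.

Then $X=U/T$ is a smooth projective toric variety with $\operatorname{Pic}X=\Lambda$, the class $\theta$ is ample, and $-K_X$ is the sum of all weights; see [CLS, Chapters 14 and 15]. The rank of $K_0(X)$ equals the number of torus fixed points. This is the number of supports of points of $U$ having exactly $\operatorname{rk}\Lambda$ elements.

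Let $\Delta$ be the simplicial complex of those $I\subset\mathcal A$ whose coordinates vanish simultaneously at some point of $U$. Its minimal non-faces are called *primitive sets*. We identify $u\in\mathbb Z^{\mathcal A}$ with a Laurent monomial and put $I(u)=\{\alpha:u_\alpha<0\}$. We write $H^i(D)$ for $H^i(X,\mathcal O(D))$, and $\Delta_I$ for the full subcomplex of $\Delta$ on $I$.

**Theorem 2.1** ([CLS, Theorem 9.1.3], [BH, Proposition 4.1]). *The $\mathbb Z^{\mathcal A}$-grading of $H^i(U,\mathcal O_U)$ gives*
$$H^i(D)=\bigoplus_{\operatorname{wt}(u)=D}\widetilde H^{\,i-1}(\Delta_{I(u)},\mathbb C).$$

We say that $u$ *contributes* if its summand is non-zero for some $i$. This depends only on $I(u)$. It holds if $I(u)$ is empty, and also if $I(u)$ is primitive, since $\Delta_{I(u)}$ is then a sphere. By Serre duality, it holds if $I(u)$ is the complement of a primitive set. If $I(u)\ne\emptyset$, the contribution lies in positive degree.

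A sequence $\mathcal O(D_1),\dots,\mathcal O(D_m)$ is an exceptional collection if $H^*(D_i-D_j)=0$ for all $i<j$. It is strong if moreover $H^{>0}(D_i-D_j)=0$ for all $i,j$. The members of an exceptional collection are linearly independent in $K_0(X)$, and a full collection has length $\operatorname{rk}K_0(X)$.

A tilting bundle is a vector bundle without higher self-extensions which generates $D^b(X)$. Up to isomorphism, it has exactly $\operatorname{rk}K_0(X)$ indecomposable summands. Those of rank one, ordered by degree, form a strong exceptional collection.

Now let $Q$ be a connected acyclic quiver. Take $\mathcal A=Q_1$, let $\Lambda\subset\mathbb Z^{Q_0}$ be the lattice of vectors with sum zero, and give an arrow $i\to j$ the weight $e_j-e_i$. Suppose that $\theta$ has non-zero sum on every proper non-empty set of vertices. Then (1) and (2) hold, and $X$ is the fine moduli space of stable representations of dimension vector $(1,\dots,1)$ [K1]. By the feasibility criterion for flows, a point lies in $U$ if and only if every set of vertices on which $\theta$ has positive sum is entered by an arrow of the support. The *canonical stability* is the sum of all weights.

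## 3 Bundles of small rank

The following is a weak form of a splitting theorem of Klyachko.

**Lemma 3.1.** *Suppose that every primitive set has more than $r^2$ elements. Then every vector bundle $E$ on $X$ of rank at most $r$ with $\operatorname{Ext}^1(E,E)=0$ is a direct sum of line bundles.*

*Proof.* Being rigid, $E$ is isomorphic to all its translates under the dense torus. It therefore admits an equivariant structure [Kl, Section 1.2]. By the classification in [Kl], equivariant bundles are equivalent to vector spaces $W$ with one filtration for each $\alpha\in\mathcal A$, such that the filtrations indexed by any face of $\Delta$ have a common adapted basis.

For each $\alpha$, the endomorphisms preserving the corresponding filtration form a linear subspace of $\operatorname{End}W$. Since $\dim\operatorname{End}W\le r^2$, the intersection of all these subspaces is already the intersection of at most $r^2$ of them. Their indices form a face of $\Delta$. Thus the intersection contains all matrices which are diagonal in a suitable basis, and this basis splits all the filtrations. $\square$

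## 4 Canonical stability

For $k\ge n\ge1$, consider the quiver with vertices $0,1,2,3$ and arrows
$$\alpha:0\to1,\qquad \beta:1\to2,\qquad \gamma:2\to3,$$
$$p_1,\dots,p_n:0\to2,\qquad q_0,\dots,q_n:1\to3,\qquad z_1,\dots,z_k:0\to3.$$
Its canonical stability takes the values
$$-(k+n+1),\quad -(n+1),\quad n,\quad k+n+2$$
at the four vertices. No proper non-empty partial sum vanishes. Let $M_{n,k}$ be the moduli space.

The sets of positive sum are
$$\{2\},\quad\{0,2,3\},\quad\{0,3\},\quad\{1,3\},\quad\{1,2,3\},\quad\{3\},\quad\{2,3\}.$$
We write $p$ for the set of all $p_i$, and similarly $q$ and $z$. The arrows entering the first five sets are, respectively,
$$\beta p,\qquad \beta q,\qquad \gamma q,\qquad \alpha\gamma z,\qquad \alpha pz.$$
The arrows entering the last two sets include $\gamma q$ and $\beta p$, respectively. Hence the five displayed sets are the primitive sets. In particular (3) holds, and $M_{n,k}$ is a Fano manifold of Picard rank three and dimension $k+2n+1$.

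Fixed points correspond to triples of arrows meeting all primitive sets. Writing $\zeta$ for $\alpha$ or one of the $z_i$, these triples have the types $\zeta pq$, $\zeta\beta q$, $\zeta\beta\gamma$, $\gamma pq$ and $\beta\gamma p$. Therefore
$$\operatorname{rk}K_0(M_{n,k})=(k+1)(n^2+2n+2)+n^2+2n.$$

We use the weights of $\alpha,\beta,\gamma$ as a basis of $\Lambda$. The arrows $p_i$, $q_i$, $z_i$ then have weights $(1,1,0)$, $(0,1,1)$, $(1,1,1)$.

**Lemma 4.1.** *For $D=(d_1,d_2,d_3)$, we have $H^{>0}(D)\neq0$ in each of the following cases:*

- *(a) $d_1\ge0$ and $\min(d_2,d_3)\le d_1-n-2$;*
- *(b) $d_1=0$ and $d_3-d_2\ge n+1$;*
- *(c) $d_1\le-(k+2n+2)$.*

*Proof.* (a) The monomial
$$z_1^{d_1}\,(q_0\cdots q_n)^{-1}\,\beta^{\,d_2-d_1+n+1}\,\gamma^{\,d_3-d_1+n+1}$$
has weight $D$. Its negative exponents occur on $\beta q$, $\gamma q$ or $\beta\gamma q$. The first two sets are primitive, and the third is the complement of the primitive set $\alpha pz$.

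(b) If $d_3<0$, then $d_2\le-n-2$ and (a) applies. Otherwise the monomial
$$\alpha^n\,(p_1\cdots p_n)^{-1}\,q_0^{d_3}\,\beta^{\,d_2-d_3+n}$$
has weight $D$, and its negative exponents occur exactly on $\beta p$.

(c) The class $K-D$ has first coordinate at least $n+1$. If its other two coordinates are non-negative, it has a section, and otherwise it satisfies (a). By Serre duality, $H^*(D)\ne0$. Finally $H^0(D)=0$, because $d_1<0$. $\square$

**Theorem 4.2.** *Every strong exceptional collection of line bundles on $M_{n,k}$ has length at most*
$$(k+2n+2)\left\lfloor\frac{(n+2)(3n+4)}{4}\right\rfloor .$$

*Proof.* Lemma 4.1 applies to the difference of any two members, taken in either order. By (c), the first coordinate takes at most $k+2n+2$ values on the collection.

Consider the members with a fixed first coordinate. By (a), their pairs $(d_2,d_3)$ lie in a square of $(n+2)\times(n+2)$ lattice points. This square has $2n+3$ diagonals $d_3-d_2=\text{const}$. By (b), the pairs lie on $n+1$ consecutive diagonals. They therefore miss $i$ diagonals at one corner and $j$ at the opposite corner, where $i+j=n+2$. The missed diagonals contain
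$$\binom{i+1}{2}+\binom{j+1}{2}\ \ge\ \frac{(n+2)(n+4)}{4}$$
points. Subtracting this from $(n+2)^2$ gives the claim. $\square$

For $n=3$, the bound is $16k+128$, whereas $\operatorname{rk}K_0=17k+32$. Thus King's conjecture fails for $M_{3,k}$ whenever $k\ge97$.

**Corollary 4.3.** *Let $r\ge1$ and $c>3/4$. For all large $n$, every tilting bundle on $M_{n,n^2}$ has fewer than $c\operatorname{rk}K_0$ non-isomorphic indecomposable summands of rank at most $r$. In particular, it has an indecomposable summand of rank greater than $r$.*

*Proof.* All primitive sets have more than $n$ elements. For $n\ge r^2$, the summands in question are line bundles by Lemma 3.1. For $k=n^2$, the quotient of the bound in Theorem 4.2 by $\operatorname{rk}K_0$ tends to $3/4$. $\square$

**Remark 4.4.** The constant $3/4$ in the asymptotics of Theorem 4.2 is optimal by the lower bound of [Ef]. The number of vertices is optimal too, since three vertices give Picard rank at most two, where [CM] applies.

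## 5 Small dimension

For $k,l\ge1$, let $Y_{k,l}$ be the blow-up of $\mathbb P^1\times\mathbb P^{k+l-1}$ along $\{\mathrm{pt}\}\times\mathbb P^{k-1}$, where $\mathbb P^{k-1}$ is a linear subspace. It has dimension $k+l$, and
$$\operatorname{rk}K_0(Y_{k,l})=2(k+l)+kl.$$
Let $H_1,H_2$ be the hyperplane classes and $E$ the exceptional divisor. The Cox coordinates are as follows.

| coordinate | $s_0$ | $s_1$ | $e$ | $p_1,\dots,p_k$ | $q_1,\dots,q_l$ |
|---|---|---|---|---|---|
| weight | $H_1$ | $H_1-E$ | $E$ | $H_2$ | $H_2-E$ |
| arrow | $0\to3$ | $0\to2$ | $2\to3$ | $1\to3$ | $1\to2$ |

The last row realizes these weights by an acyclic quiver. Thus $Y_{k,l}$ is a quiver moduli space, with a general ample class as stability. The sets $\{s_0,s_1\}$ and $\{s_0,e\}$ are primitive, and $K=-2H_1-(k+l)H_2+lE$.

**Lemma 5.1.** *Let $D=xH_1+yH_2+zE$ satisfy $H^*(D)=0$, $x\ne-1$ and $y\ge0$. Then $y=0$ and $x+z=-1$.*

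*Proof.* Suppose that $x\le-2$. For $z\ge1$, the monomial $s_0^{x+1}s_1^{-1}p_1^ye^{z-1}$ has weight $D$ and contributes. For $z\le-1$, so does $s_0^xp_1^ye^z$. For $z=0$, the bundle is pulled back from $\mathbb P^1\times\mathbb P^{k+l-1}$ and has $H^1\neq0$. Hence $x\ge0$.

If $z\ge-x-y$, then $s_1^xq_1^ye^{x+y+z}$ is a section. If $z\le-x-2$, then $s_0^{-1}s_1^{x+1}p_1^ye^{x+z+1}$ contributes. Thus $-x-2<z<-x-y$, which proves the claim. $\square$

The next proof uses the classical linear independence argument for triangular systems of polynomials.

**Theorem 5.2.** *Every exceptional collection of line bundles on $Y_{k,l}$ has length at most $4(k+l)$. In particular, none is full if $(k-2)(l-2)>4$.*

*Proof.* Put $\lambda=(k+l)(x+z+1)+ly$ and
$$P=(x+1)\,\lambda\prod_{j=1}^{k+l-1}(y+j).$$
Then $P(0)\ne0$. We claim that $P(D)=0$ whenever $H^*(D)=0$. This is clear if $x=-1$ or $-(k+l)<y<0$. In the remaining cases, Lemma 5.1 applies to $D$ or to $K-D$. It gives either $y=0$ and $x+z=-1$, or $y=-(k+l)$ and $x+z=l-1$. In both cases $\lambda(D)=0$.

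For an exceptional collection, the matrix $\big(P(D_i-D_j)\big)$ is therefore triangular with non-zero diagonal. So the polynomials $P(\,\cdot-D_j)$ are linearly independent. They all lie in the span of the $4(k+l)$ polynomials $x^a\lambda^by^j$ with $a,b\in\{0,1\}$ and $0\le j<k+l$. $\square$

The ninefold $Y_{4,5}$ has $\operatorname{rk}K_0=38$, while the bound is $36$. On $Y_{k,k}$, the proportion of $K_0$ that can be reached is at most $8/(k+4)$.

## 6 Twisted framings

Fix $n\ge3$ and let $s$ be a large integer. Let $\Lambda$ have basis $e_1,\dots,e_n,A,B$. Put $h_1=A$, $h_2=B-A$ and $h_j=0$ for $j\ge3$. Consider the quiver with vertices $0,1,\dots,n$ and the following arrows.

- *Inner arrows:* $s^3$ arrows for each step of the cycle $1\to2\to\dots\to n\to1$, and one further arrow $i\to j$ for each ordered pair of distinct $i,j\in\{1,\dots,n\}$ such that $\{i,j\}$ meets $\{1,2\}$.
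- *Loops:* $2^{s+2}$ at the vertex $1$, and $2^{s+1}$ at the vertex $2$.
- *Framing arrows:* $s^2$ arrows $0\to j$ of *twist* $0$ for each $j\ge1$, and $2s$ arrows $0\to1$ with twists $2^pA$ and $2^pB$ for $0\le p<s$.

An inner arrow or loop $i\to j$ gets the weight $e_j-e_i+h_j$. A framing arrow $0\to j$ of twist $\nu$ gets the weight $e_j-\nu$.

The inner arrows form a strongly connected quiver, which remains strongly connected after deleting any one vertex. At each vertex $j$, the same number $c_j\le s^3+n$ of inner arrows enter and leave, and $c_1=c_2$. Every simple oriented cycle passes through $1$ or $2$, so its weight is $A$, $B-A$ or $B$.

Let $t_j$ be the number of framing arrows ending at $j$, and put $N=\sum_jt_j=ns^2+2s$. The sum of all weights is
$$\theta=\sum_jt_je_j+(2^s+1)A+(2^s+1+c_1)B .$$
We assume that $2^s\ge N$, and let $X_{n,s}$ be the quotient with respect to $\theta$.

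**Proposition 6.1.** *A point lies in $U$ if and only if its support contains*

- *(i) a path from $0$ to each other vertex,*
- *(ii) a simple cycle of weight $A$, and*
- *(iii) a simple cycle of weight $B$ or $B-A$.*

*The variety $X_{n,s}$ is a toric Fano manifold of Picard rank $n+2$. All its primitive sets have at least $s^2$ elements, and*
$$\operatorname{rk}K_0(X_{n,s})\ge 2^{2s+3}\,N\,s^{3(n-1)}.$$

*Proof.* A simple path from $0$ to $j$ has weight $e_j-\nu+\delta$, where $\nu$ is a twist and $\delta\in\{0,A,B-A,B\}$. Its coefficients at $A$ and $B$ are thus at most $1$. Take any non-negative combination of such paths in which those ending at $j$ have total mass $t_j$. Subtracting its weight from $\theta$ leaves
$$\kappa_1A+\kappa_2B\qquad\text{with}\quad\kappa_1,\kappa_2\ge2^s+1-N>0 .$$

A non-negative flow of weight $\theta$ decomposes into such a combination of paths and a non-negative combination of simple cycles. Now $t_j>0$ gives (i), $\kappa_1>0$ gives (ii), and $\kappa_2>0$ gives (iii). Conversely, $\kappa_1A+\kappa_2B$ is a positive combination of $A$ and either of $B$, $B-A$. So (i)–(iii) imply semistability.

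Condition (1) of Section 2 holds, since a monomial of weight zero is a product of simple cycles, and $A$, $B-A$, $B$ lie in an open half-plane. Condition (2) follows from (i)–(iii). If fewer than $s^2$ coordinates vanish, then a framing arrow survives at every vertex $j\ge1$, and a loop survives at both $1$ and $2$. This proves (3) and the assertion on primitive sets. Hence $-K=\theta$ is ample.

To obtain a fixed point, choose one loop at $1$, one loop at $2$ and one framing arrow. Then continue from the head of the framing arrow for $n-1$ steps along the cycle. These choices give the lower bound. $\square$

## 7 Vanishing of the proportion

We write classes on $X=X_{n,s}$ as $\ell+h$, where $\ell=\sum_j\ell_je_j$ and $h\in\Lambda'=\mathbb ZA\oplus\mathbb ZB$. We put $w(\ell)=\sum_j\ell_j$.

Let $m_1$ and $m_2$ be the numbers of simple cycles as in (ii) and (iii), respectively. The number of simple cycles other than loops is bounded by a polynomial in $s$. Therefore
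$$m_1=2^{s+2}(1+o(1)),\qquad m_2=2^{s+1}(1+o(1))\qquad(s\to\infty).$$
Put
$$\Pi=\{iA+jB:\ 0\le i<m_1,\ 0\le j<m_2\}.$$
Every non-negative integer below $5\cdot2^s$ is a sum of at most $s+8$ powers $2^p$ with $p<s$, repetitions being allowed. Hence, for large $s$, every element of $\Pi$ is a sum of at most $3s$ non-zero twists.

For a tuple $\tau$ of integers indexed by the framing arrows, let $H^*(D)_\tau$ be the part of $H^*(D)$ coming from monomials with framing exponents $\tau$.

**Lemma 7.1.** *Fix $\ell$.*

- *(a) The classes of the bundles $\mathcal O(\ell+h)$, $h\in\Lambda'$, span a subgroup of $K_0(X)$ of rank at most $m_1m_2$.*
- *(b) If $H^*(\ell+h)_\tau=0$ for all $h$ in a translate of $\Pi$, then this holds for all $h\in\Lambda'$.*

*Proof.* By Proposition 6.1, the monomials of the $m_1$ cycles in (ii) have no common zero on $U$. Their Koszul complex is thus exact. After twisting, its $p$-th term is a sum of copies of $\mathcal O(\ell+h-pA)$, for $0\le p\le m_1$. Likewise, (iii) gives an exact complex whose $p$-th term is a sum of bundles $\mathcal O(\ell+h-pB+iA)$ with $i\in\mathbb Z$, for $0\le p\le m_2$. In both complexes, the two extreme terms have rank one. The differentials involve no framing arrows, so they preserve $\tau$.

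Let $S$ be the set of $h$ with $H^*(\ell+h)_\tau=0$. By the first complex, if $S$ contains $m_1$ consecutive points of a row $jB+\mathbb ZA$, it contains the whole row. By the second, if $S$ contains $m_2$ consecutive rows, it contains the two adjacent rows. This proves (b).

For (a), apply the same argument to the set of $h$ for which $[\mathcal O(\ell+h)]$ lies in the span of the classes $[\mathcal O(\ell+g)]$, $g\in\Pi$. $\square$

We call $\ell$ *obstructed* if $H^*(\ell+h)\ne0$ for every $h\in\Lambda'$. Fix a framing arrow $\rho:0\to1$ of twist $0$.

**Lemma 7.2.** *Let $u$ be a contributing monomial with weight in $\ell+\Lambda'$. Suppose that its exponents on the framing arrows $0\to1$ are either all non-negative with $u_\rho\ge3s$, or all negative with $u_\rho<-3s$. Then $\ell$ is obstructed.*

*Proof.* Let $h\in\Lambda'$, and consider the first case. By Lemma 7.1(b), there is a contributing monomial $u'$ with the same framing exponents as $u$ and with weight $\ell+h+g$ for some $g\in\Pi$. Write $g$ as a sum of at most $3s$ non-zero twists. For each summand, raise the exponent of the corresponding arrow in $u'$ by one, and lower that of $\rho$ by one. The weight becomes $\ell+h$. The set of negative exponents is unchanged, so the new monomial contributes.

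In the second case, note that $h-\Pi$ is also a translate of $\Pi$. We thus find $u'$ of weight $\ell+h-g$, and we change the exponents in the opposite direction. $\square$

**Proposition 7.3.** *Put $\eta=s^3+n+2N+6s$. If $\ell$ is not obstructed, then $|w(\ell)|<N+3s$, and $|\ell_j|<\eta$ for all $j$.*

*Proof.* Write $w=w(\ell)$. We use the fact that, in a strongly connected quiver, every integer vector with sum zero is the net inflow of a non-negative integer flow.

If $w\ge3s$, give $\rho$ the exponent $w$, and choose non-negative exponents on the inner arrows with net inflow $\ell-we_1$. The resulting monomial has no negative exponents, so $\ell$ is obstructed by Lemma 7.2.

Next suppose that, for some $j$,
$$\sigma:=-\ell_j-c_j\ \ge\ N+3s+|w| .$$
Let $I$ be the set of inner and framing arrows ending at $j$. It is primitive by Proposition 6.1. We choose exponents as follows.

- The inner arrows in $I$ get the exponent $-1$.
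- The framing arrows in $I$ get the exponent $-1$, except for one of twist $0$, which gets $t_j-1-\sigma<-3s$. If $j=1$, we take this arrow to be $\rho$.
- One framing arrow of twist $0$ outside $I$ gets the exponent $w+\sigma\ge3s$. If $j\ne1$, we take this arrow to be $\rho$.

The coefficient of $e_j$ in the weight is now $\ell_j$, and the coefficients of all $e_i$ have sum $w$. We correct the coefficients of the $e_i$ with $i\ne j$ by a non-negative flow on the inner arrows not incident to $j$. The resulting monomial has weight in $\ell+\Lambda'$, and its negative exponents occur exactly on $I$. By Lemma 7.2, $\ell$ is obstructed.

Now let $\ell$ be unobstructed. By Serre duality, so is $\ell^*=-\sum_jt_je_j-\ell$. The first step gives $w<3s$ and $w(\ell^*)=-N-w<3s$. Hence both $|w|$ and $|w(\ell^*)|$ are less than $N+3s$. The second step then gives $\ell_j>-\eta$ and $-t_j-\ell_j>-\eta$. $\square$

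Let $\xi_1,\dots,\xi_{n-1}$ be independent random variables, uniformly distributed on $[0,1]$, and put
$$\gamma_n=\sup_{x\in\mathbb R}\ \operatorname{Prob}\big(x\le\xi_1+\dots+\xi_{n-1}\le x+1\big).$$
Then $\gamma_3=3/4$, and $\gamma_n\to0$ by the central limit theorem.

**Theorem 7.4.** *Let $n\ge3$, $r\ge1$ and $c>\gamma_n$. For all large $s$, the toric Fano manifold $X=X_{n,s}$ has the following properties.*

- *Every exceptional collection of vector bundles of rank at most $r$ has length less than $c\operatorname{rk}K_0(X)$.*
- *Every tilting bundle has fewer than $c\operatorname{rk}K_0(X)$ non-isomorphic indecomposable summands of rank at most $r$.*

*In particular, such toric Fano manifolds exist for every $r\ge1$ and every $c>0$.*

*Proof.* For $s>r$, Lemma 3.1 reduces both assertions to bounding the length of an exceptional collection of line bundles $\mathcal O(\ell^{(i)}+h^{(i)})$. For $i<j$, the difference $\ell^{(i)}-\ell^{(j)}$ is not obstructed. By Proposition 7.3, the function $w$ takes at most $N+3s$ values on the collection. Moreover, after a translation, all $\ell^{(i)}$ lie in $\{0,\dots,\eta-1\}^n$.

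For a fixed value of $w$, such a vector is determined by its first $n-1$ coordinates, whose sum is confined to $\eta$ consecutive integers. Attach a unit cube to each of these points of $\mathbb Z^{n-1}$. The cubes lie in the part of $[0,\eta]^{n-1}$ on which the coordinate sum belongs to a fixed interval of length $\eta+n$. Since the density of $\xi_1+\dots+\xi_{n-1}$ is at most $1$, this region has volume at most $\eta^{n-1}(\gamma_n+n/\eta)$.

By Lemma 7.1(a), at most $m_1m_2$ members of the collection share the same $\ell$. By Proposition 6.1, the length divided by $\operatorname{rk}K_0(X)$ is therefore at most
$$\frac{m_1m_2}{2^{2s+3}}\cdot\frac{N+3s}{N}\cdot\Big(\frac{\eta}{s^3}\Big)^{n-1}\Big(\gamma_n+\frac n\eta\Big).$$
This tends to $\gamma_n$ as $s\to\infty$. $\square$
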